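\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\Bf}{\mathcal{B}_f}
\newcommand{\Da}{\mathcal{D}^{\mathrm{alg}}}
\newcommand{\Dg}{\mathcal{D}^{\mathrm{geom}}}
\newcommand{\Dm}{D_{\mathrm{mon}}}
\newcommand{\KLv}{\mathrm{KL}_{\mathcal{O}}^{\vee}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ad}{ad}
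\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Gluing finite weight modules]{A short proof of the gluing theorem\\ for finite weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boixeda Alvarez and Morton-Ferguson proved that the dg category generated by weight modules with trivial central character, weights in the root lattice and finite multiplicities is equivalent to the Koszul dual of the Kazhdan--Laumon Category $\mathcal{O}$. We give a simpler proof, valid for every semisimple Lie algebra. The original argument rests on the Fernando--Mathieu classification of weight modules and on the construction of a second adjoint to an averaging functor. We replace the first by an elementary argument about the zeros of one determinant, and we show that the second is not needed.
\end{abstract}

\maketitle

\section{Introduction}

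The BGG Category $\mathcal{O}$ of a complex semisimple Lie algebra $\g$ depends on a Borel subalgebra, and the Borel subalgebras containing a fixed Cartan subalgebra $\h$ are indexed by the Weyl group $W$. In \cite{BM}, Boixeda Alvarez and Morton-Ferguson showed that the resulting copies of $\mathcal{O}$ generate a natural category of weight modules, and that they are glued inside it by the Koszul dual of a construction of Kazhdan and Laumon \cite{KL,MF}. The goal of the present paper is a simpler proof of their theorem.

\subsection{The categories}

Let $A$ be the quotient of $\mathcal{U}(\g)$ by the trivial central character, and let $Q$ be the root lattice.

\begin{definition}
Let $\Af$ be the category of finitely generated $A$-modules which are direct sums of finite-dimensional generalized weight spaces with weights in $Q$. Let $\Da_0\subset D(A)$ be its closure under shifts and cones, and let $\Da$ be the closure of $\Da_0$ under colimits.
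\end{definition}

Let $G$ be the adjoint group of $\g$, let $B=TU$ be a Borel subgroup with $\operatorname{Lie}T=\h$, and put $X=G/B$. Let $Z\subset T^*X$ be the union of the conormal varieties of all $W$-translates of all Schubert varieties.

\begin{definition}
Let $\Bf$ be the category of perverse sheaves on $X$ which have singular support in $Z$ and are iterated extensions of $T$-equivariant perverse sheaves. Let $\Dg_0$ be its closure under shifts and cones in the derived category of sheaves on $X$, and let $\Dg$ be the closure of $\Dg_0$ under colimits.
\end{definition}

Finally, let $D_U(X)$ be the category of complexes whose cohomology sheaves are locally constant, of any rank, on each Schubert cell. The free-monodromic costandard sheaves $\hat\nabla_y$ act on it by convolution. An object of the \emph{Koszul dual Kazhdan--Laumon Category $\mathcal{O}$}, written $\KLv$, is a tuple $(\cF_w)_{w\in W}$ in $D_U(X)$ with coherently associative maps
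\[
\hat\nabla_y[-\ell(y)]*\cF_w\longrightarrow \cF_{yw}.
\]
The precise definition is recalled in Section~\ref{sec:gluing}. We prove the following result, which combines Theorems 1.5 and 1.6 of \cite{BM}.

\begin{theorem}\label{thm:main}
There are equivalences of dg categories
\[
\Da\cong\Dg\cong\KLv .
\]
The first is induced by localization. The second takes an object of $\Dg_0$ to the tuple of $U$-averages of its $W$-translates.
\end{theorem}

\subsection{Connection to earlier work}

As in \cite{BM}, the last step is the Barr--Beck--Lurie theorem; the monadic view of gluing comes from \cite{BBP}. The path to that step is shortened in two places.

The substantial point is that every object of $\Af$ is built from highest weight modules for the various Borel subalgebras. In \cite[Proposition 2.6]{BM} this is deduced from Fernando's theorem on parabolic induction \cite{Fe} and from Mathieu's results on semisimple coherent families and their highest weight submodules \cite{Ma}. We prove it directly, using only a computation in $\mathfrak{sl}_2$ and the Harish-Chandra homomorphism. If two opposite root vectors $e,f$ both acted injectively, we could deform the module in a polynomial family whose members at lattice points are isomorphic to it. The determinant of $fe$ on a weight space would then be a nonconstant polynomial with no zero on the lattice. But the central character forces every component of its zero set to be a hyperplane through a lattice point.

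The tools here have well-known sources. Lemmas~\ref{lem:string} and~\ref{lem:parabolic} are a version of the elementary part of Fernando's argument; see also \cite{DMP}. The deformation is Mathieu's conjugation by complex powers of commuting root vectors \cite[\S4]{Ma}, and the appearance of hyperplanes is suggested by his description of the singular set of a coherent family. Our contribution is the determinant argument, which reaches the conclusion without any structure theory of coherent families.

The second change concerns the hypotheses of the Barr--Beck--Lurie theorem. In \cite[\S6]{BM} they are checked by constructing a further right adjoint from the long intertwining functor, extending it to the cocompletion, and proving conservativity separately. We note that all the categories are ind-completions of their constructible parts, after which both hypotheses are immediate. Left adjoint averaging and the derived functors of maximal submodules and quotients are then not needed either.

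Two steps follow the ideas of \cite{BM} and are reproved here: the use of associated varieties in Proposition~\ref{prop:loc}, and the computation of a gluing functor by evaluating it on the monoidal unit. No result of \cite{BM} is assumed.

\subsection{Overview of the paper}

Section~\ref{sec:weight} contains the determinant argument. Section~\ref{sec:sheaves} recalls averaging and convolution, and Section~\ref{sec:loc} proves that $\Da\cong\Dg$. In Section~\ref{sec:gluing} we identify the gluing functors and their products. Section~\ref{sec:main} completes the proof.

\section{Finite weight modules}\label{sec:weight}

\subsection{Preliminaries}

Let $R$ be the root system. Choose root vectors $e_\alpha$ so that $[e_\alpha,e_{-\alpha}]$ is the coroot of $\alpha$. For $w\in W$ with lift $\dot w\in N_G(T)$, put $B^w=\dot wB\dot w^{-1}$, and let $\mathfrak{n}^w$ be the Lie algebra of its unipotent radical.

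In this section a \emph{weight module} is an $A$-module $M=\bigoplus_{\lambda\in\h^*}M_\lambda$ on which $\h$ acts semisimply with finite-dimensional weight spaces. It need not be finitely generated. We call it \emph{pure} if it is nonzero and each $e_\alpha$ acts either injectively or locally nilpotently.

Every nonzero weight module has a pure submodule. Indeed, $\ad e_\alpha$ is locally nilpotent on $A$, so the vectors killed by a power of $e_\alpha$ form a submodule. Passing to it whenever it is nonzero, one root at a time, gives a pure module. For pure $M$ we write
\[
I(M)=\{\alpha\in R: e_\alpha\text{ is injective on }M\},\qquad R(M)=I(M)\cap -I(M).
\]

\subsection{Injective and locally nilpotent root vectors}

\begin{lemma}\label{lem:string}
Let $M$ be pure and let $\alpha\in R$. If for some $\lambda$ we have $M_{\lambda+n\alpha}\neq0$ for infinitely many $n\geq0$, then $\alpha\in I(M)$.
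\end{lemma}

\begin{proof}
Put $e=e_\alpha$, $f=e_{-\alpha}$ and $c=\lambda([e,f])$. If $e$ is locally nilpotent, then for infinitely many $n>|c|$ there is a nonzero $v\in M_{\lambda+n\alpha}$ with $ev=0$. We have
\[
ef^jv=j(c+2n-j+1)f^{j-1}v,
\]
and the coefficient is nonzero for $1\leq j\leq n+1$. So $f^nv\in M_\lambda$ is nonzero, and it is an eigenvector of $ef$ with eigenvalue $(n+1)(c+n)$. This gives infinitely many eigenvalues on the finite-dimensional space $M_\lambda$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:parabolic}
Let $M$ be pure.
\begin{enumerate}
\item There is a parabolic subalgebra $\mathfrak{l}\oplus\mathfrak{u}$, whose Levi factor $\mathfrak{l}\supset\h$ has root system $R(M)$, such that $M^{\mathfrak{u}}\neq0$.
\item Some weight of $M$ lies in $Q+\C R(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a positive multiple $k\alpha$ of a root is a sum of elements of $I(M)$, then the set of weights of $M$ is stable under adding $k\alpha$, so $\alpha\in I(M)$ by Lemma~\ref{lem:string}. Thus a root $\alpha\notin I(M)$ lies outside the rational cone spanned by $I(M)$, and there is a rational linear form $\xi_\alpha$ which is positive on $\alpha$ and nonpositive on $I(M)$. Let $\xi$ be a generic positive combination of the $\xi_\alpha$, with $\xi=0$ if $I(M)=R$. Then $\xi\leq0$ on $I(M)$ and $R\cap\ker\xi=R(M)$.

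Let $\mathfrak{l}\oplus\mathfrak{u}$ be the parabolic subalgebra defined by $\xi\geq0$. The root vectors in $\mathfrak{u}$ act locally nilpotently. List them in order of decreasing $\xi$. Each one preserves the common kernel of its predecessors, so by induction the common kernel of all of them is nonzero.

(2) The center $Z(\g)$ acts on $\mathfrak{u}$-invariant vectors through the Harish-Chandra homomorphism $Z(\g)\to Z(\mathfrak{l})$, where $Z(-)$ denotes the center of the enveloping algebra. Choose a $Z(\mathfrak{l})$-eigenvector in a nonzero weight space $M^{\mathfrak{u}}_\lambda$, and a Borel subalgebra $\mathfrak{b}'$ of $\g$ with $\h\subset\mathfrak{b}'\subset\mathfrak{l}\oplus\mathfrak{u}$. The eigencharacter is the central character of a Verma module for $(\mathfrak{l},\mathfrak{l}\cap\mathfrak{b}')$, say with highest weight $\mu$. The Verma module for $(\g,\mathfrak{b}')$ with highest weight $\mu$ then has trivial central character. Hence $\mu\in W\rho'-\rho'\subset Q$, where $\rho'$ is the half-sum of the roots of $\mathfrak{b}'$. Since $\lambda$ and $\mu$ agree on the center of $\mathfrak{l}$, we have $\lambda-\mu\in\C R(M)$.
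\end{proof}

The root system of a Levi subalgebra consists of the roots in the span of part of a base of $R$. So part (1) also gives
\begin{equation}\label{eq:saturated}
R\cap\C R(M)=R(M),\qquad Q\cap\C R(M)=\Z R(M).
\end{equation}

\subsection{Highest weight filtrations}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
If $M$ is pure and its weights lie in $Q$, then $R(M)$ is empty.
\end{proposition}

\begin{proof}
Suppose that $R(M)$ is not empty.

\emph{Step 1: commuting root vectors.} Choose $\beta_1,\dots,\beta_k$ successively, taking $\beta_j$ of greatest height among the elements of $R(M)$ outside $\Z\beta_1+\dots+\Z\beta_{j-1}$, until they generate $\Z R(M)$. They are positive roots, since $R(M)=-R(M)$. For $i<j$, the sum $\beta_i+\beta_j$ also lies outside $\Z\beta_1+\dots+\Z\beta_{j-1}$, and it is higher than $\beta_j$. So it is not in $R(M)$, and by \eqref{eq:saturated} it is not a root. Hence the operators $e_i=e_{\beta_i}$ commute. They are invertible on $M$, because $e_{\beta_i}$ and $e_{-\beta_i}$ are injective and the weight spaces are finite-dimensional.

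\emph{Step 2: a family of modules.} For $x\in\C^k$ put $\beta(x)=\sum_i x_i\beta_i$. For $u\in A$ define an operator on $M$ by the finite sum
\[
\theta_x(u)=\sum_{m\in\Z_{\geq0}^k}\binom{x_1}{m_1}\cdots\binom{x_k}{m_k}\,
\bigl((\ad e_1)^{m_1}\cdots(\ad e_k)^{m_k}u\bigr)\,e_1^{-m_1}\cdots e_k^{-m_k}.
\]
Conjugation by $e_i$ is the map $u\mapsto u+[e_i,u]e_i^{-1}$. By the binomial theorem, $\theta_x$ is therefore conjugation by $e_1^{x_1}\cdots e_k^{x_k}$ when $x\in\Z^k$. The identity $\theta_x(uu')=\theta_x(u)\theta_x(u')$ is polynomial in $x$ and holds on $\Z^k$, so it holds on $\C^k$. Thus $\theta_x$ defines an $A$-module $M^x$ on the vector space $M$. For $h\in\h$ we have $\theta_x(h)=h-\beta(x)(h)$. So $M^x$ is a weight module, in which the subspace $M_\mu$ has weight $\mu-\beta(x)$.

\emph{Step 3: a determinant.} Fix a weight $\lambda$ of $M$, put $e=e_{\beta_1}$ and $f=e_{-\beta_1}$, and consider the polynomial
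\[
p(x)=\det\bigl(\theta_x(fe)|_{M_\lambda}\bigr).
\]
It has no zero on $\Z^k$, where $\theta_x(fe)$ is conjugate to the injective operator $fe$. It is not constant, because
\[
\theta_{(t,0,\dots,0)}(fe)=fe+t[e,f]-t(t-1)
\]
shows that $p(t,0,\dots,0)$ has degree $2\dim M_\lambda$.

\emph{Step 4: its zeros.} Suppose $p(x)=0$. Since $\theta_x(e)=e$ is invertible, $f$ is not injective on $M^x$. So $M^x$ has a pure submodule $N$ on which $f$ is locally nilpotent. Then $\beta_1\notin R(N)$, and $\beta_1\notin\C R(N)$ by \eqref{eq:saturated}.

If $\alpha\in I(N)$, the weights of $N$ contain an infinite progression with step $\alpha$. So do the weights of $M$, and $\alpha\in I(M)$ by Lemma~\ref{lem:string}. Hence $R(N)\subset R(M)$.

The weights of $N$ lie in $Q-\beta(x)$, so Lemma~\ref{lem:parabolic}(2) gives $\beta(x)\in q+\C R(N)$ for some $q\in Q$. Here $q\in Q\cap\C R(M)=\beta(\Z^k)$. It follows that
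\[
x\in\Z^k+\beta^{-1}(\C R(N)),
\]
and $\beta^{-1}(\C R(N))$ is one of finitely many proper linear subspaces of $\C^k$.

We have covered the nonempty hypersurface $\{p=0\}$ by countably many proper affine subspaces, each containing a point of $\Z^k$. An irreducible complex variety is not a countable union of proper closed subvarieties. So any component of the hypersurface lies in one of these subspaces, and equals it for dimension reasons. Thus $p$ has a zero on $\Z^k$, contradicting Step 3.
\end{proof}

\begin{corollary}\label{cor:filtration}
Every $M\in\Af$ has a finite filtration in which each subquotient is generated by a weight vector killed by some $\mathfrak{n}^w$.
\end{corollary}

\begin{proof}
If $M\neq0$, its $\h$-eigenvectors span a nonzero weight module, which has a pure submodule. By Proposition~\ref{prop:key} and Lemma~\ref{lem:parabolic}(1), this contains a nonzero weight vector $v$ killed by some $\mathfrak{n}^w$. Repeat the argument with $M/Av\in\Af$. The process stops because $M$ is noetherian.
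\end{proof}

\section{Sheaves on the flag variety}\label{sec:sheaves}

\subsection{Preliminaries}

Sheaves have complex coefficients and are taken in the classical topology. We treat dg categories as $\C$-linear stable $\infty$-categories. We write $D^b_c$ for the bounded constructible derived category, and put $D^b_U(X)=D_U(X)\cap D^b_c(X)$.

The objects $A$, $X$, $W$ and $Q$ depend only on the adjoint group. Taking $G$ adjoint makes $Q$ the character lattice of $T$, so that $T$-equivariance corresponds to having weights in $Q$, as in \cite[Corollary 4.2]{BM}.

\subsection{Averaging and translation}

Let $Y$ be $G/B$ or $G/U$. Let $\Dm(Y)\subset D^b_c(Y)$ be the subcategory generated under cones by complexes equivariant for the left action of $T$. It contains $D^b_U(X)$ and $\Dg_0$ when $Y=X$.

Let $V\subset G$ be a unipotent subgroup normalized by $T$, with action map $a\colon V\times Y\to Y$. The $V$-equivariant complexes form a full subcategory, and its inclusion has the right adjoint
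\[
\Av_V\cF=a_*(\C_V\boxtimes\cF).
\]
The counit is restriction to $1\in V$. This functor preserves $\Dm(Y)$, since $a$ is $T$-equivariant. We write $\Av=\Av_U$.

Left translation by the lifts $\dot w$ defines an action of $W$ on $\Dm(Y)$, written $\cF\mapsto w\cF$. This is clear if the lifts form a group, as is assumed in \cite{BM}. In general, choose a finite subgroup $\widetilde W\subset N_G(T)$ mapping onto $W$ \cite{Ti}, and put $F=\widetilde W\cap T$. Then $W$ acts on the stack $F\backslash Y$, and on the category generated there by pullbacks from $T\backslash Y$. Pullback to $Y$ identifies that category with $\Dm(Y)$. Indeed, Ext groups on $F\backslash Y$ are the $F$-invariants of those on $Y$, and $F$ acts trivially on Ext groups between $T$-equivariant complexes because $T$ is connected.

\subsection{Convolution}

Let $r=\dim T$ and let $m\colon G\times^UY\to Y$ be the action map. For $K\in\Dm(G/U)$ and a $U$-equivariant $\cF\in\Dm(Y)$, put
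\[
K*\cF=m_*(K\tbox\cF)[r].
\]
For $U$-equivariant $K$ this is, up to a fixed shift, the usual convolution defined with $m_!$. To see this, factor $m$ as the $T$-torsor $G\times^UY\to G\times^BY$ followed by a proper map. The complex $K\tbox\cF$ is locally constant along the fibers $T\cong(S^1)^r\times\mathbb{R}^r$, so $m_!$ and $m_*[-r]$ agree on it.

\begin{lemma}\label{lem:commute}
The functor $-*\cF$ commutes with the action of $W$, and with $\Av$ and its counit.
\end{lemma}

\begin{proof}
The functors $-\tbox\cF$ and $m_*$ are compatible with the left action of $G$. They are therefore defined on the quotients by $T$ and by $F$, and they commute with $W$. The K\"unneth formula and the transitivity of $*$-pushforward give
\[
\Av m_*(K\tbox\cF)\cong m_*\Av(K\tbox\cF)\cong m_*((\Av K)\tbox\cF),
\]
compatibly with restriction to $1\in U$.
\end{proof}

We apply all these functors termwise to pro-objects. Let $\mathcal{L}_w$ be the free pro-unipotent local system on $B\dot wB/U\cong\C^{\ell(w)}\times T$, and let $\tilde\jmath_w$ be the inclusion of this stratum in $G/U$. With the normalization of \cite{BM}, put
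\[
\hat\nabla_w=\tilde\jmath_{w*}\mathcal{L}_w[\ell(w)],\qquad \hat\delta=\hat\nabla_1 .
\]
We use the following standard facts about the free-monodromic category. See \cite[\S4 and Appendices A, C]{BY}, and \cite[\S\S3--7]{BR} for the classical topology.
\begin{itemize}
\item[(H1)] Convolution is associative, and $\hat\delta$ is a unit for it and for its action on $D^b_U(X)$. Moreover $\End(\hat\delta)\cong\C[[t_1,\dots,t_r]]$.
\item[(H2)] The free-monodromic tilting objects include $\hat\delta$, are closed under convolution, and have no Ext groups of positive degree between them. For each simple reflection $s$ there is a distinguished triangle
\[
\hat\nabla_s[-1]\xrightarrow{\ \eta_s\ }\hat\delta\longrightarrow\hat T_s\longrightarrow\hat\nabla_s
\]
in which $\hat T_s$ is the indecomposable tilting object indexed by $s$.
\end{itemize}
Composing $\eta_s$ with an automorphism of $\hat\delta$ gives another such triangle.

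\section{Comparison via the localization theorem}\label{sec:loc}

\subsection{The abelian categories}

Beilinson--Bernstein localization \cite{BB} and the Riemann--Hilbert correspondence give a fully faithful dg functor
\[
\Gamma\colon D^b_c(X)\longrightarrow D(A)
\]
which takes perverse sheaves to finitely generated modules. It takes $T$-equivariant perverse sheaves to $(\g,T)$-modules, and it identifies $B^w$-equivariant perverse sheaves with finitely generated $(\g,B^w)$-modules with trivial central character \cite[Chapters 7 and 11]{HTT}. For perverse $\cF$, the associated variety of $\Gamma(\cF)$ lies in the image of the singular support of $\cF$ under the moment map $T^*X\to\g^*\cong\g$ \cite[\S1]{BoBr}.

\begin{proposition}\label{prop:loc}
The functor $\Gamma$ restricts to equivalences $\Bf\cong\Af$ and $\Dg_0\cong\Da_0$. Every object of $\Bf$ is an iterated extension of $W$-translates of $B$-equivariant perverse sheaves.
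\end{proposition}

\begin{proof}
The subquotients in Corollary~\ref{cor:filtration} are $(\g,B^w)$-modules, so they come from $B^w$-equivariant perverse sheaves, and these lie in $\Bf$. Since $\Gamma$ is fully faithful and $\Bf$ is closed under extensions, every object of $\Af$ is the image of an object of $\Bf$ of the stated form.

It remains to show that $M=\Gamma(\cF)$ lies in $\Af$ for $\cF\in\Bf$. Passing to subquotients, we may assume that $\cF$ is $T$-equivariant. Then $\h$ acts semisimply on $M$ with weights in $Q$. A finite-dimensional $T$-stable generating subspace gives a good filtration of $M$, and $\operatorname{gr}M$ is a finitely generated $T$-equivariant $\C[\g]$-module. It is supported on the image of $Z$, which is $\bigcup_w\mathfrak{n}^w$.

Each $\mathfrak{n}^w$ is contracted to $0$ by a cocharacter of $T$, so $T$-invariant functions are constant on this support. Hence the finitely generated algebra $\C[\g]^T$ acts on $\operatorname{gr}M$ through a finite-dimensional quotient. By Hilbert's finiteness theorem, each weight space of $\operatorname{gr}M$ is finitely generated over $\C[\g]^T$. So the weight spaces of $M$ are finite-dimensional.
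\end{proof}

\subsection{The cocompletions}

\begin{proposition}\label{prop:ind}
The categories $\Da$, $\Dg$ and $D_U(X)$ are the ind-completions of $\Da_0$, $\Dg_0$ and $D^b_U(X)$. In particular, $\Gamma$ extends to an equivalence $\Dg\cong\Da$.
\end{proposition}

\begin{proof}
Each large category is generated under colimits by the corresponding small one. For the first two this is the definition, and for $D_U(X)$ it holds because the Schubert cells are contractible. So it suffices to show that the objects of the small categories are compact in the large ones.

The algebra $A$ is noetherian of finite global dimension \cite{HS}. Finitely generated $A$-modules are therefore perfect, hence compact.

For sheaves, fix a finite triangulation of $X$ compatible with all $W$-translates of the Schubert cells. The complexes whose cohomology sheaves are constant on each open simplex form a category $\mathcal{C}$ closed under colimits. It contains $D_U(X)$, and it contains $\Dg$ by Proposition~\ref{prop:loc}. On $\mathcal{C}$, taking derived sections over the open star of a simplex is the same as taking a stalk \cite[\S8.1]{KS}, so it commutes with colimits. Thus the constant sheaves on open stars, extended by zero, are compact in $\mathcal{C}$. By descending induction on dimension, so are those on open simplices. These generate under shifts and cones all bounded complexes in $\mathcal{C}$ with finite-dimensional stalks.
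\end{proof}

We extend dg endofunctors of $D^b_U(X)$, including convolutions, to $D_U(X)$ by ind-completion.

\section{The Kazhdan--Laumon gluing data}\label{sec:gluing}

\subsection{Gluing functors and the monad}

For $y,w\in W$, define functors on $D^b_U(X)$ and natural transformations between them by
\[
\Phi_w=\Av\circ\, w,\qquad
\nu_{y,w}\colon\Phi_y\Phi_w=\Av\circ\, y\circ\Av\circ\, w\longrightarrow\Av\circ\, yw=\Phi_{yw},
\]
where $\nu_{y,w}$ is the counit of the inner $\Av$. These are the matrix entries and the multiplication of the monad $\mathsf{F}=\mathsf{R}\mathsf{L}$ of the adjunction
\begin{equation}\label{eq:adj}
\begin{gathered}
\mathsf{L}:\bigoplus_{w\in W}D^b_U(X)\rightleftarrows\Dm(X):\mathsf{R},\\
\mathsf{L}\bigl((\cF_w)_w\bigr)=\bigoplus_w w^{-1}\cF_w,\qquad
\mathsf{R}(\cF)=\bigl(\Av(w\cF)\bigr)_w .
\end{gathered}
\end{equation}
Explicitly, the $w$-component of $\mathsf{F}\bigl((\cF_z)_z\bigr)$ is $\bigoplus_y\Phi_y\cF_{y^{-1}w}$.

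\begin{definition}\label{def:kl}
The category $\KLv$ is the dg category of algebras over the ind-extension of $\mathsf{F}$ to $\bigoplus_{w\in W}D_U(X)$.
\end{definition}

\begin{remark}
In \cite[Definition 5.7]{BM}, this category is introduced through the gluing functors $\hat\nabla_w[-\ell(w)]*-$, with the products described in Corollary 4.14 and Proposition 4.15 there. A dg monad also requires higher associativity data. In \cite{BM} these come from realizing the gluing functors as the $\Phi_w$; see the sentence after that definition and the proof of Theorem 6.12 there. Definition~\ref{def:kl} uses the same data, and we make no claim about their uniqueness. We now verify that it has the required functors and products.
\end{remark}

\subsection{Interpretation by convolution}

\begin{proposition}\label{prop:gluing}
The data $(\Phi_w,\nu_{y,w})$ have the following properties.
\begin{enumerate}
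\item There are isomorphisms of dg functors $\Phi_w\cong\hat\nabla_w[-\ell(w)]*-$.
\item If $\ell(yw)=\ell(y)+\ell(w)$, then $\nu_{y,w}$ is an isomorphism.
\item For each simple reflection $s$, the triangle in \textup{(H2)} can be chosen so that $\nu_{s,s}$ is convolution with $\eta_s*\eta_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $K_w=\Av(w\hat\delta)$. By (H1) and Lemma~\ref{lem:commute},
\begin{equation}\label{eq:kernel}
\Av(w\cF)\cong\Av\bigl(w(\hat\delta*\cF)\bigr)\cong K_w*\cF
\end{equation}
for $U$-equivariant monodromic $\cF$ on either $G/B$ or $G/U$. Now $w\hat\delta$ is the free pro-unipotent local system on the closed subvariety $\dot wB/U$. The action map $U\times\dot wB/U\to G/U$ is a trivial bundle over $B\dot wB/U$ with contractible fiber $U\cap\dot wU\dot w^{-1}$, followed by $\tilde\jmath_w$. Hence $K_w\cong\tilde\jmath_{w*}\mathcal{L}_w=\hat\nabla_w[-\ell(w)]$.

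(2) Put $V=U\cap\dot y^{-1}U\dot y$ and $V'=U\cap\dot wU\dot w^{-1}$. Since the lengths add, every positive root occurs in $V$ or in $V'$. The $V$-orbit of the base point of $U/V'$ is then open. It is also closed, as is every orbit of a unipotent group on an affine variety. So $U=VV'$.

For $\cF\in D^b_U(X)$, the complex $\cG=w\cF$ is $V'$-equivariant. The restriction map $\Av\cG\to\Av_V\cG$ is an isomorphism, since both sides are the pushforward of the same complex on $U\times^{V'}X=V\times^{V\cap V'}X$. The cone of $\Av\cG\to\cG$ is thus right orthogonal to all $V$-equivariant complexes, and in particular to all $\dot y^{-1}U\dot y$-equivariant ones. It is therefore killed by $\Av\circ\,y$.

(3) By \eqref{eq:kernel} and Lemma~\ref{lem:commute}, $\nu_{s,s}$ is convolution with the map
\[
\nu\colon K_s*K_s\cong\Av\bigl(s\Av(s\hat\delta)\bigr)\longrightarrow\hat\delta
\]
given by the counit. Choose any $\eta_s\colon K_s\to\hat\delta$ as in (H2). The cone of $\eta_s*\eta_s$ is an iterated extension of $\hat T_s$, $\hat T_s$ and $\hat T_s*\hat T_s[-1]$, so it has no nonzero map to $\hat\delta[1]$. Hence $\nu=c\circ(\eta_s*\eta_s)$ for some $c\in\End(\hat\delta)$.

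On the constant sheaf $\C_X$, which is $G$-equivariant, $\nu_{s,s}$ is an isomorphism. So $c$ has nonzero image under the algebra map $\End(\hat\delta)\to\End(\C_X)=\C$. By (H1), $c$ is a unit in a power series ring over $\C$, and so $c=b^2$ for a unit $b$. Since $\hat\delta$ is the monoidal unit, $b*b=b^2$. Replacing $\eta_s$ by $b\circ\eta_s$ gives the claim.
\end{proof}

By associativity and induction on length, the maps in (2) and (3) determine every $\nu_{y,w}$ up to homotopy.

\section{The main equivalence}\label{sec:main}

We use the Barr--Beck--Lurie theorem in the following form \cite[Theorem 4.7.3.5]{Lu}. Let $\mathsf{L}:\mathcal{C}\rightleftarrows\mathcal{D}:\mathsf{R}$ be an adjunction of cocomplete dg categories. If $\mathsf{R}$ preserves colimits and is conservative, then it induces an equivalence from $\mathcal{D}$ to the category of $\mathsf{R}\mathsf{L}$-algebras in $\mathcal{C}$.

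\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first equivalence is Proposition~\ref{prop:ind}.

The $B$-equivariant perverse sheaves generate $D^b_U(X)$. By Proposition~\ref{prop:loc}, $\Dg_0$ is therefore exactly the subcategory of $\Dm(X)$ generated by the image of $\mathsf{L}$. So we may replace $\Dm(X)$ by $\Dg_0$ in \eqref{eq:adj} without changing the monad. Passing to ind-completions and using Proposition~\ref{prop:ind}, we obtain an adjunction
\[
\mathsf{L}:\bigoplus_{w\in W}D_U(X)\rightleftarrows\Dg:\mathsf{R}
\]
whose monad is the one defining $\KLv$.

The functor $\mathsf{R}$ preserves colimits because it is the ind-extension of an exact functor. If $\mathsf{R}\cF=0$, then $\cF$ is right orthogonal to the image of $\mathsf{L}$. This image generates $\Dg$ under colimits, so $\cF=0$. Thus $\mathsf{R}$ is conservative, and the Barr--Beck--Lurie theorem gives $\Dg\cong\KLv$.
\end{proof}

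\begin{thebibliography}{BAMF25}

\bibitem[BB81]{BB}
A.~Beilinson and J.~Bernstein.
Localisation de $\mathfrak{g}$-modules.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 292:15--18, 1981.

\bibitem[BBP02]{BBP}
R.~Bezrukavnikov, A.~Braverman, and L.~Positselskii.
Gluing of abelian categories and differential operators on the basic affine space.
\emph{J. Inst. Math. Jussieu}, 1:543--557, 2002.

\bibitem[BR22]{BR}
R.~Bezrukavnikov and S.~Riche.
A topological approach to Soergel theory.
In \emph{Representation Theory and Algebraic Geometry}. Birkh\"auser, 2022. arXiv:1807.07614.

\bibitem[BY13]{BY}
R.~Bezrukavnikov and Z.~Yun.
On Koszul duality for Kac--Moody groups.
\emph{Represent. Theory}, 17:1--98, 2013.

\bibitem[BAMF25]{BM}
P.~Boixeda Alvarez and C.~Morton-Ferguson.
Weight modules and gluing of sheaves on the flag variety.
arXiv:2509.25156, 2025.

\bibitem[BoB85]{BoBr}
W.~Borho and J.-L.~Brylinski.
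Differential operators on homogeneous spaces. III.
\emph{Invent. Math.}, 80:1--68, 1985.

\bibitem[DMP00]{DMP}
I.~Dimitrov, O.~Mathieu, and I.~Penkov.
On the structure of weight modules.
\emph{Trans. Amer. Math. Soc.}, 352:2857--2869, 2000.

\bibitem[Fer90]{Fe}
S.~L.~Fernando.
Lie algebra modules with finite-dimensional weight spaces. I.
\emph{Trans. Amer. Math. Soc.}, 322:757--781, 1990.

\bibitem[HS85]{HS}
T.~J.~Hodges and S.~P.~Smith.
On the global dimension of certain primitive factors of the enveloping algebra of a semi-simple Lie algebra.
\emph{J. London Math. Soc. (2)}, 32:411--418, 1985.

\bibitem[HTT08]{HTT}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki.
\emph{$D$-modules, Perverse Sheaves, and Representation Theory}.
Birkh\"auser, 2008.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira.
\emph{Sheaves on Manifolds}.
Springer, 1990.

\bibitem[KL88]{KL}
D.~Kazhdan and G.~Laumon.
Gluing of perverse sheaves and discrete series representation.
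\emph{J. Geom. Phys.}, 5:63--120, 1988.

\bibitem[Lur17]{Lu}
J.~Lurie.
\emph{Higher Algebra}. September 2017 version.

\bibitem[Mat00]{Ma}
O.~Mathieu.
Classification of irreducible weight modules.
\emph{Ann. Inst. Fourier (Grenoble)}, 50:537--592, 2000.

\bibitem[MF25]{MF}
C.~Morton-Ferguson.
Kazhdan--Laumon category $\mathcal{O}$, Braverman--Kazhdan Schwartz space, and the semi-infinite flag variety.
\emph{Represent. Theory}, 29:1--34, 2025.

\bibitem[Tit66]{Ti}
J.~Tits.
Normalisateurs de tores. I. Groupes de Coxeter \'etendus.
\emph{J. Algebra}, 4:96--116, 1966.

\end{thebibliography}

\end{document}
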